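# A short proof of Shusterman's theorem on subgroups of free profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonabelian free profinite group and let $N$ be a closed normal subgroup such that $F/N$ has finite abelian-simple length. Shusterman proved that every closed subgroup of $F$ containing $N$ is free. We give a short proof, valid in every rank, which uses only Schreier's basis, Gaschütz's lemma and the characterization of free groups by embedding problems. It yields a stronger criterion: if $K$ is any closed normal subgroup of $F$, then every closed subgroup that contains $[K,K]$ but not $K$ is free.

## 1. Introduction

Throughout, subgroups are closed, homomorphisms are continuous and generation is topological. We write $G'$ for the closed commutator subgroup of $G$, and put $x^g=g^{-1}xg$, $x^{-g}=(x^g)^{-1}$ and $[x,g]=x^{-1}x^g$.

For a profinite group $G$, let $D(G)$ be the intersection of the open normal subgroups with abelian or simple quotient. Put $D_0(G)=G$ and $D_{i+1}(G)=D(D_i(G))$. Following [BFW], we say that $G$ has *finite abelian-simple length* if $D_r(G)=1$ for some $r$.

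**Theorem 1** (Shusterman [Sh, Theorem 1.1]). *Let $F$ be a free profinite group of finite or infinite rank $m\ge2$. Let $N\lhd F$ be such that $F/N$ has finite abelian-simple length. Then every subgroup $H$ with $N\le H\le F$ is free profinite. If $H$ has infinite index, its rank is $\max(m,\aleph_0)$.*

### The known proof

Bary-Soroker, Fehm and Wiese proved the case $m=\aleph_0$ [BFW, Theorem 5.7] and conjectured the general case. To my knowledge, the proof in [Sh] is the only previous proof of the full statement.

In infinite rank, that proof is an induction on the length. It relies on Haran's twisted wreath product criterion [Ha, Theorem 2.2]. It also relies on [BFW, Proposition 2.11], which shows that the length grows in twisted wreath products by treating nonabelian simple groups, nontrivial irreducible modules and trivial modules separately.

In finite rank, it uses the infinite rank case and four further ingredients:

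- a verbal subgroup theorem [Sh, Theorem 1.2], based on a lemma about descending chains in abstract free groups and a theorem of Karrass and Solitar;
- an intermediate subgroup theorem [Sh, Theorem 1.3], proved by an infinite recursive construction;
- Jarden's analogue of Weissauer's theorem [Ja, Proposition 1.3];
- an estimate for numbers of generators.

### What is new

We deduce Theorem 1, without induction, from a statement about a single normal subgroup.

**Theorem 2.** *Let $F$ be a free profinite group of rank $m\ge2$, and let $H\le F$ have infinite index. Suppose that some $K\lhd F$ with $K\not\le H$ satisfies at least one of the following:*

*(a) $[K:K\cap H]<\infty$;*

*(b) $K'\le H$.*

*Then $H$ is free of rank $\max(m,\aleph_0)$.*

Part (a) is the known analogue of Weissauer's theorem (see [JL] and [Ja, Proposition 1.3]), and we reprove it along the way. I have not seen part (b) stated before. It assumes nothing about $F/K$, so only one layer of the series $D_i(F/N)$ has to be examined.

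The idea is as follows. If a basis element $y$ lies in the core of an open subgroup $V$, then its conjugates by suitable coset representatives are part of a basis of $V$. A homomorphism on $V$ can therefore send $y$ to a prescribed value and kill the other conjugates. It then takes the prescribed value on a commutator $[k,y]$ or $[[y,k],l]$ that lies in $H$. This solves embedding problems for $H$ directly.

The proof uses no wreath products and none of the theorems listed above. Its only inputs are the three textbook facts of Section 2, which also underlie the earlier proof.

### Credit for the ideas

The double commutator comes from Haran's proof of the diamond theorem, where it is computed inside a wreath product (see [Ha] and [FJ, Lemma 13.7.4]). In infinite rank, (b) could also be obtained by his method. Working with Schreier generators, and passing to an open subgroup of large rank in order to apply Gaschütz's lemma, are established devices; compare [LD], [JL], [Ja], [BS] and [Sh]. The reduction of the nonabelian simple layers to (a) follows [Sh, Section 4], and we prove what is needed for it in Lemma 4.

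## 2. Three textbook facts

A *basis* of a profinite group $U$ is a subset $X$ with two properties. Every open subgroup contains all but finitely many elements of $X$. Every finitely supported map from $X$ to a finite group extends uniquely to a homomorphism on $U$. Here *finitely supported* means equal to $1$ outside a finite set. A group with a basis $X$ is *free* of *rank* $|X|$.

**(S) Schreier's basis** [RZ, Theorem 3.6.2]. Let $U$ be free with basis $X$, and let $V\le U$ be open. Let $T\ni1$ be a Schreier transversal for the cosets $Vu$, and let $\overline u\in T$ represent $Vu$. Then those elements
$$tx\,(\overline{tx})^{-1}\qquad(t\in T,\ x\in X)$$
that differ from $1$ are pairwise distinct and form a basis of $V$. If $X$ is finite, then $V$ has rank $1+[U:V](|X|-1)$. This exceeds $[U:V]$ when $|X|\ge2$.

**(G) Gaschütz's lemma** [FJ, Lemma 17.7.2]. If a profinite group $U$ is generated by $r<\infty$ elements, then every generating $r$-tuple of a quotient $U/C$ lifts to a generating $r$-tuple of $U$. If $U$ is free of rank $r$, a generating $r$-tuple is a basis [RZ, Lemma 3.3.5]. Lifting a tuple $(g_1,\dots,g_e,1,\dots,1)$ gives the form we use:

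> If $U$ is free of finite rank at least $e+n$, $C\lhd U$, and $U/C$ is generated by $e$ elements, then some basis of $U$ has at least $n$ elements in $C$.

**(I) The criteria of Iwasawa and Chatzidakis** [FJ, Corollary 24.8.3 and Theorem 25.1.7]. By an *embedding problem* for $H$ we mean a pair of epimorphisms $\theta\colon H\to B$ and $\alpha\colon A\to B$, with $A$ finite and $\ker\alpha\ne1$. A *solution* is an epimorphism $\psi\colon H\to A$ with $\alpha\psi=\theta$.

Let $\kappa$ be an infinite cardinal, and let $H$ be a profinite group with at most $\kappa$ open subgroups. If every embedding problem for $H$ has at least $\kappa$ solutions, then $H$ is free of rank $\kappa$. When $\kappa=\aleph_0$, one solution to each problem suffices.

A subgroup of a free group of rank $m$ has at most $\max(m,\aleph_0)$ open subgroups, so (I) applies to it with this value of $\kappa$. Note also that a homomorphism $\psi\colon H\to A$ with $\alpha\psi=\theta$ is a solution as soon as its image contains $\ker\alpha$.

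## 3. Proof of Theorem 2

**Lemma 3.** *Let $U$ be free with basis $X$, and let $V\le U$ be open. Let $\alpha\colon A\to B$ be an epimorphism of finite groups and $\theta\colon V\to B$ a homomorphism. Let $C\lhd U$ be contained in $\ker\theta$, and put $Y=X\cap C$. Then for every finitely supported $f\colon Y\to\ker\alpha$ there is a homomorphism $\psi_f\colon V\to A$ with $\alpha\psi_f=\theta$ and*
$$\psi_f(y)=f(y),\qquad \psi_f(y^u)=1\qquad(y\in Y,\ u\in U\smallsetminus V).$$

*Proof.* Take $T$ as in (S), and let $Z$ be the resulting basis of $V$. For $y\in Y$ and $t\in T$ we have $tyt^{-1}\in C\le V$, so $\overline{ty}=t$. Hence the elements $tyt^{-1}$ are distinct members of $Z$. Taking $t=1$ shows that $Y\subseteq Z$.

Choose a set-theoretic section $s\colon B\to A$ of $\alpha$ with $s(1)=1$. Define $\psi_f$ to be $f$ on $Y$ and $s\theta$ on $Z\smallsetminus Y$. This map is finitely supported, so it extends to a homomorphism on $V$, and $\alpha\psi_f=\theta$. For $t\ne1$ we have $\psi_f(tyt^{-1})=s(1)=1$.

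If $u\in U\smallsetminus V$, then $u^{-1}=vt$ with $v\in V$ and $1\ne t\in T$. Thus $y^u=v(tyt^{-1})v^{-1}$ lies in $\ker\psi_f$. ∎

We now prove Theorem 2.

### Case 1: $m$ is infinite, or $KH$ has infinite index in $F$

Fix an embedding problem $(\theta,\alpha)$ for $H$, and put $n=|\ker\alpha|$.

*Step 1: a commutator with values in $H$.* Pick $k\in K\smallsetminus H$. If (a) holds, put
$$S=\{k\},\qquad w(y)=[k,y]=y^{-k}\,y.$$
If (a) fails, then (b) holds, and $K$ is not the union of two cosets of $K\cap H$. So we can pick $l\in K$ outside $H\cup k^{-1}H$, and we put
$$S=\{k,\,l,\,kl\},\qquad w(y)=[[y,k],l]=y^{-k}\,y\,y^{-l}\,y^{kl}.$$
Either way, $S\subseteq K\smallsetminus H$. Exactly one factor of $w(y)$ is $y$ itself, and the others have the form $y^{\pm u}$ with $u\in S$.

Choose an open $C\lhd F$ so small that
$$H\cap C\le\ker\theta,\qquad S\cap HC=\varnothing,\qquad\text{and, if (a) holds,}\quad K\cap C\le H.$$
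Then $w(y)\in H$ for all $y\in C$. Indeed, the first commutator lies in $K\cap C$, and the second lies in $K'$. Extend $\theta$ to $HC$ by $\theta(hc)=\theta(h)$.

*Step 2: basis elements in $C$.* We choose an open subgroup $U\ge KH$ and a basis $X$ of $U$ such that $Y=X\cap C$ is large.

- If $m$ is infinite, take $U=F$ and any basis. Then $|Y|=m$.
- If $m$ is finite, then $KH$ has infinite index, so we can take $U$ of index at least $[F:C]+n$. By (S), the rank of $U$ exceeds this number. Since $U/(U\cap C)$ has at most $[F:C]$ elements, (G) gives a basis with $|Y|\ge n$.

*Step 3: the solutions.* Put $V=U\cap HC$. Then $H\le V$ and $S\subseteq U\smallsetminus V$. Apply Lemma 3 to $\theta|_V$ and the normal subgroup $U\cap C$ of $U$. For every finitely supported $f\colon Y\to\ker\alpha$, the homomorphism $\psi_f$ kills all the factors $y^{\pm u}$ with $u\in S$. Hence
$$\psi_f(w(y))=f(y)\qquad(y\in Y).$$

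Since $w(y)\in H$, the restriction $\psi_f|_H$ determines $f$, and it is a solution whenever $f$ maps $Y$ onto $\ker\alpha$. There is at least one such $f$, and there are $m$ of them if $m$ is infinite. By (I), $H$ is free of rank $\max(m,\aleph_0)$.

### Case 2: $m$ is finite and $KH$ is open

Here $[K:K\cap H]=[KH:H]$ is infinite, so (b) holds. By (S) we may replace $F$ by $KH$, and so assume that $F=KH$.

Let $H\le L\le F$. Then $L=(K\cap L)H$. Moreover $K\cap L\lhd F$, because it is normalized by $H$, and it is normalized by $K$ since it contains $K'$. So if some $L\supsetneq H$ has infinite index, Case 1 applies with $K\cap L$ in place of $K$. We may therefore assume that *every subgroup properly containing $H$ is open.*

Fix an embedding problem $(\theta,\alpha)$ for $H$, and put $n=|\ker\alpha|$. Choose an open $C\lhd F$ with $H\cap C\le\ker\theta$, and extend $\theta$ to $HC$ as before. The subgroup $J=K\cap H\cap C$ is normal in $F$ and has finite index in $K\cap H$. Since $H/(K\cap H)\cong F/K$ is finitely generated, so is $H/J$, say by $e$ elements.

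Choose an open subgroup $W$ with $H\le W\le HC$ and $[F:W]\ge e+n$. Pick $g\in W\smallsetminus H$ and put $U=\langle H,g\rangle\le W$. By our assumption $U$ is open, so by (S) it is free of rank at least $e+1+n$. But $U/J$ is generated by $e+1$ elements. By (G), some basis of $U$ contains $n$ elements of $J\le H\cap\ker\theta$.

Map these $n$ elements onto $\ker\alpha$, and map each remaining basis element $x$ to an $\alpha$-preimage of $\theta(x)$. This defines a homomorphism $\psi\colon U\to A$ with $\alpha\psi=\theta|_U$ and $\ker\alpha\le\psi(H)$. So $\psi|_H$ is a solution, and $H$ is free of rank $\aleph_0$ by (I). ∎

## 4. Proof of Theorem 1

**Lemma 4.** *Let $E$ be a normal subgroup of a profinite group $R$, with $D(E)=1$. Then $E'$ is generated by finite normal subgroups of $R$.*

*Proof.* Let $\mathcal M$ be the set of open normal subgroups of $E$ with nonabelian simple quotient, and put $P=\prod_{M\in\mathcal M}E/M$.

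The natural map $E\to P$ is onto, for the following standard reason. If $M,M_1,\dots,M_j\in\mathcal M$ are distinct, then each $M_i$ maps onto the perfect group $E/M$. Hence so does their iterated commutator, which lies in $M_1\cap\dots\cap M_j$. Thus $E$ maps onto every finite subproduct, and onto $P$ by compactness.

Since $P'=P$, the group $E'$ also maps onto $P$. The kernel of this map is $E'\cap\bigcap_{M\in\mathcal M}M=D(E)=1$. So $E'$ is the direct product of the finite groups
$$P_M=E'\cap\bigcap_{\tilde M\in\mathcal M\smallsetminus\{M\}}\tilde M\ \cong\ E/M .$$

Conjugation by $R$ permutes the factors $P_M$ as it permutes $\mathcal M$. Each $M\in\mathcal M$ contains $E\cap C$ for some open $C\lhd R$. Then $[M,C]\le E\cap C\le M$, so $C$ normalizes $M$, and the orbit of $M$ is finite. The product of the factors in one orbit is therefore a finite normal subgroup of $R$. These products generate $E'$. ∎

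*Proof of Theorem 1.* Open subgroups are free by (S), so assume that $H$ has infinite index. Let $F_i\lhd F$ be the preimage of $D_i(F/N)$. We have $F_0=F\not\le H$, and $F_r=N\le H$ for some $r$. Hence there is an $i$ with $F_i\not\le H$ and $F_{i+1}\le H$.

If $F_i'\le H$, apply Theorem 2(b) with $K=F_i$.

Otherwise, put $R=F/F_{i+1}$ and $E=F_i/F_{i+1}$. Then $D(E)=1$ and $E'\not\le H/F_{i+1}$. By Lemma 4, some finite normal subgroup $K/F_{i+1}$ of $R$ is not contained in $H/F_{i+1}$. So $K\lhd F$, $K\not\le H$, and $[K:K\cap H]\le[K:F_{i+1}]<\infty$. Apply Theorem 2(a). ∎

## 5. A further consequence

This section is not used above. The diamond theorem says that a subgroup $H$ of a nonabelian free profinite group $F$ is free if there are $K_1,K_2\lhd F$, neither contained in $H$, with $K_1\cap K_2\le H$. It is due to Haran [Ha] in infinite rank and to Bary-Soroker [BS] in finite rank. Theorem 2 allows the intersection to be replaced by the commutator.

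**Corollary 5.** *Let $H$ be a subgroup of a nonabelian free profinite group $F$. Suppose that $K_1,K_2\lhd F$, that neither is contained in $H$, and that $[K_1,K_2]\le H$. Then $H$ is free.*

*Proof.* By (S) we may assume that $H$ has infinite index. Put $K=K_1\cap K_2$. If $K\le H$, the diamond theorem applies. Otherwise Theorem 2(b) applies, since $K'\le[K_1,K_2]\le H$. ∎
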